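\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fraksp}{{\mathfrak{sp}}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GS}{{\rm GSp}}
\newcommand{\SP}{{\rm Sp}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Large image without classification]{Large $p$-adic image from one transvection, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brumer and Kramer proved that a closed subgroup of $\SP_{2g}(\Z_p)$ containing a transvection is the full preimage of its reduction modulo $p$, provided that this reduction is irreducible and generated by transvections. Their proof runs through McLaughlin's list of the possible reductions.

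We give a short proof from the definitions, the same for every $p$ and every $g$. The list and the computations for its members are replaced by the invariance of a single subspace.
\end{abstract}

\maketitle

\tableofcontents

\numberwithin{equation}{section}
\section{Introduction}
Let $A_{/\Q}$ be a principally polarized abelian variety of dimension $g$. To determine the image of Galois on its $p$-adic Tate module, one often finds the image on $A[p]$ and then applies a lifting theorem. For $g \ge 2$, no proper closed subgroup of $\SP_{2g}(\Z_p)$ maps onto $\SP_{2g}(\F_p)$; see \cite{LSTX} and the references there. That does not suffice for hyperelliptic Jacobians at $p=2$, where the residual image lies in a symmetric group. Brumer and Kramer \cite[Thm.~2.1.1]{BK} found a lifting theorem for every irreducible residual image generated by transvections. It requires one transvection over $\Z_p$, which inertia at a suitable semistable prime supplies. We restate their result as Theorem \ref{main}.

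The proof in \cite{BK} rests on McLaughlin's classification \cite{McL1,McL2}. The full symplectic group is dealt with by appeal to known results. For the symmetric and orthogonal groups over $\F_2$, certain maps of rank one are shown to span $\fraksp_{2g}(\F_2)$. This takes a calculation in coordinates for the former and an induction on $g$, with computed initial cases, for the latter. Yelton \cite[Prop.~2.1]{Yel} later shortened the calculation for symmetric groups. He also showed that the transvection is unnecessary for $\cS_{2g+2}$ when $g \ge 2$ \cite[Thm.~1.1]{Yel}. A related theorem over $\Z$, on the monodromy groups of vanishing lattices, is due to Janssen \cite{Jan}.

Our contribution is the proof of Lemma \ref{span}, which obtains the spanning property directly from irreducibility, over any field. The residual group is never identified, and none of the results just mentioned is used.

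The surrounding ideas have earlier sources. The reduction in \S\ref{setup} to a spanning statement is that of \cite{BK}. We carry it out at all levels at once by taking powers of transvections, as in \cite[Prop.~2.1]{Yel}, and finish with the usual successive approximation \cite[Ch.~IV, \S3.4]{Ser}. The closest antecedent of Lemma \ref{span} is \cite[Lemme~5.11]{Del}, from Deligne's account of the theorem of Kazhdan and Margulis: in characteristic zero, an irreducible Lie subalgebra of $\fraksp(V)$ generated by maps of rank one is all of $\fraksp(V)$. From its proof we borrow the idea of producing an invariant subspace by letting transvections act on each other's directions. Here the characteristic is arbitrary, we start from a single conjugacy class, and the subspace comes from polarizing at one vector.

\section{The lifting theorem}
\numberwithin{equation}{subsection}

\subsection{Statement and reduction} \label{setup}
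Fix a prime $p$ and an integer $g \ge 1$. Let $M = \Z_p^{2g}$ carry a perfect alternating pairing $[\ ,\ ]$ and give $V = M/pM$ the induced pairing. A bar denotes reduction modulo $p$. Put $\Gamma = \SP(M)$. For a subgroup $G$ of $\Gamma$, write $G^{(n)}$ for the kernel of reduction modulo $p^n$ on $G$.

Each vector $v$ of $M$ or $V$ defines an endomorphism $f_v$ of square zero:
$$
f_v(x) = [v,x]\,v.
$$
A {\em transvection} is a map $1 + \lambda f_v$ with $\lambda$ a unit and $v$ nonzero modulo $p$. The condition on $v$ is implicit in \cite{BK} and cannot be omitted; see Example \ref{prim}.

\begin{theo}[Brumer--Kramer] \label{main}
Suppose that a closed subgroup $G$ of $\Gamma$ contains a transvection, and that $\ov{G}$ is generated by transvections and acts irreducibly on $V$. Then $G^{(1)} = \Gamma^{(1)}$, that is, $G$ is the full preimage of $\ov{G}$ in $\Gamma$.
\end{theo}

Let $\fraksp(V)$ be the space of endomorphisms $A$ of $V$ such that $[Ax,z] + [x,Az] = 0$ for all $x,z$ in $V$. The proof has one ingredient, Lemma \ref{span} below.

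\begin{proof}
For $n \ge 1$, consider
$$
\cL_n\colon \Gamma^{(n)} \to \fraksp(V), \qquad 1 + p^n A \mapsto \ov{A}.
$$
Since $2n \ge n+1$, expanding $[x + p^nAx,\, z + p^nAz] = [x,z]$ modulo $p^{n+1}$ shows that $\ov{A}$ lies in $\fraksp(V)$. For the same reason $\cL_n$ is a homomorphism. Its kernel is $\Gamma^{(n+1)}$.

Let $\sigma = 1 + N$ be a transvection in $G$. As $N^2 = 0$, we have
$$
\gamma\, \sigma^{p^n} \gamma^{-1} = 1 + p^n\, \gamma N \gamma^{-1} \in G^{(n)} \quad \text{for all } \gamma \in G.
$$
Thus $\cL_n(G^{(n)})$ contains every $\ov{G}$-conjugate of $\ov{\sigma} - 1$. It is an additive subgroup, hence an $\F_p$-subspace, and so it equals $\fraksp(V)$ by Lemma \ref{span}. Therefore $\Gamma^{(n)} = G^{(n)}\,\Gamma^{(n+1)}$ for all $n \ge 1$. By induction $\Gamma^{(1)} = G^{(1)}\,\Gamma^{(n)}$ for all $n \ge 1$, so the closed subgroup $G^{(1)}$ is dense in $\Gamma^{(1)}$ and equal to it.
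\end{proof}

\subsection{The span of a conjugacy class} \label{class}
In this subsection, $V$ may be a space of dimension $2g$ with a nondegenerate alternating pairing over any field $k$. Define $f_v$ and $\fraksp(V)$ as before. Transvections are the maps $1 + \lambda f_v$ with $\lambda \ne 0$ and $v \ne 0$.

The polarization of $v \mapsto f_v$ is the bilinear map $(v,w) \mapsto f_{v,w}$ given by
$$
f_{v,w}(x) = [v,x]\,w + [w,x]\,v.
$$
For $a$ in $k$ and $h$ in $\SP(V)$, the definitions give
\begin{gather}
f_{w+av} = f_w + a f_{v,w} + a^2 f_v, \label{polar} \\
h f_v h^{-1} = f_{hv}, \qquad h f_{v,w} h^{-1} = f_{hv,hw}. \label{conj}
\end{gather}
Moreover, for any basis $v_1, \dots, v_{2g}$ of $V$,
\begin{equation} \label{basis}
\text{the $f_{v_i}$ and the $f_{v_i,v_j}$ with $i<j$ form a basis of $\fraksp(V)$.}
\end{equation}
Indeed, sending $A$ to the form $(x,z) \mapsto [Ax,z]$ identifies $\fraksp(V)$ with the space of symmetric bilinear forms on $V$. In the coordinates $x_i = [v_i,x]$, the forms attached to $f_{v_i}$ and $f_{v_i,v_j}$ are $x_iz_i$ and $x_iz_j + x_jz_i$. These make up the standard basis of that space in every characteristic.

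\begin{lem} \label{span}
Let $H$ be an irreducible subgroup of $\SP(V)$ generated by transvections and let $s$ be any transvection in $H$. Then the $H$-conjugates of $s-1$ span $\fraksp(V)$.
\end{lem}

\begin{proof}
Write $s = 1 + \lambda f_u$ and let $L$ be the span in question. It is stable under conjugation by $H$ and, by \eqref{conj}, contains $f_x$ for every $x$ in the orbit $Hu$. The subspace
$$
W = \{\, x \in V \mid f_{u,x} \in L \,\}
$$
contains $u$, since $f_{u,u} = 2f_u$. We claim that $tW \subseteq W$ for every transvection $t = 1 + \mu f_v$ in $H$.

If $[v,u] = 0$, then $t$ fixes $u$. Hence $f_{u,tx} = t f_{u,x} t^{-1}$ lies in $L$ for all $x$ in $W$.

If $[v,u] \ne 0$, put $w = tu = u + \mu[v,u]\,v$. Then $[u,w] = -\mu[v,u]^2 \ne 0$, so $sw = w + au$ with $a \ne 0$. The three vectors $u$, $w$ and $sw$ belong to $Hu$, and \eqref{polar} yields
$$
a f_{u,w} = f_{sw} - f_w - a^2 f_u \in L.
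$$
Thus $W$ contains $w$ as well as $u$, so it contains $v$. Hence $tW \subseteq W + kv = W$, which proves the claim.

The transvections in $H$ generate $H$ and are closed under inversion, so $W$ is a nonzero $H$-stable subspace. By irreducibility, $W = V$. Conjugating by $H$, we find that $f_{y,x}$ lies in $L$ for all $y$ in $Hu$ and all $x$ in $V$. By irreducibility again, $Hu$ contains a basis of $V$. For that basis, $L$ contains all the elements listed in \eqref{basis}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Complements}
We return to the notation of \S\ref{setup}.

\begin{Rem}
Galois images lie in the group of similitudes, where the argument applies just as well. Let $G$ be a closed subgroup of $\GS(M)$ containing a transvection $\sigma$, and assume that the subgroup $H$ generated by the transvections of $\ov{G}$ is irreducible. Since $\Gamma$ is normal in $\GS(M)$, the $G$-conjugates of $\sigma^{p^n}$ lie in $G \cap \Gamma^{(n)}$. Their images under $\cL_n$ include the $H$-conjugates of $\ov{\sigma}-1$, so $\cL_n$ maps $G \cap \Gamma^{(n)}$ onto $\fraksp(V)$ for all $n \ge 1$. As before, $G$ contains $\Gamma^{(1)}$.
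\end{Rem}

\begin{Ex} \label{prim}
The Theorem would be false if the maps $1 + \lambda f_y$ with $y$ in $pM$ counted as transvections. Take $p=2$ and $M = \Z_2[\omega]$ with the determinant pairing, where $\omega$ is a primitive cube root of unity. Since $\Q_2(\omega)/\Q_2$ is unramified, $M$ has a unit $c$ of norm $-1$. Let $j(x) = cx'$, where $x'$ is the Galois conjugate of $x$. Then $j$ has determinant $1$ and satisfies $j^2 = -1$ and $j\omega j^{-1} = \omega^{-1}$. Hence $j$ and multiplication by $\omega$ generate a subgroup $D$ of order $12$ in $\Gamma = \SL_2(\Z_2)$. Its reduction is nonabelian, so it is $\SL_2(\F_2)$, which is irreducible and generated by transvections. The closed group $G = D\,\Gamma^{(2)}$ contains $1 + \lambda f_y$ for every $y$ in $2M$. But its image modulo $4$ has order $12$, whereas that of $\Gamma$ has order $48$.
\end{Ex}

\end{document}
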